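# Clarithmetic beyond CLA11: an exact criterion for sound and complete theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze constructed sound and extensionally complete arithmetics, based on computability logic, for polynomial space, elementary time and primitive recursive time. He later extended this to all "regular" combinations of amplitude, space and time bounds. Under weaker assumptions on the bounds, we show that such a theory exists if and only if the functions of the class are closed under composition, and that one explicit scheme then supplies it. New cases include linear time, time $O(n^k)$, non-size-increasing computation, and all levels of exponential time and space. We also show that using the induction hypothesis twice yields theories for exponential time and for quasilinear time.

## 1. Results

A *clarithmetic* is an arithmetic whose sentences denote games between Machine and Environment, and whose only logical rule is Logical Consequence (LC). Here a *theory* is any set of sentences closed under LC.

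A theory is *sound* for a complexity class if every theorem has a winning strategy in the class. It is *extensionally complete* if every sentence with such a strategy denotes the same game as some theorem. We call it *adequate* if it is both.

### Previous work

Japaridze gave adequate theories for polynomial time [1], for polynomial space, elementary time and primitive recursive time (CLA5, CLA6 and CLA7 in [2]), and for PA-provably recursive time [3].

The best general result is his scheme CLA11 [5, 6], which remains the most general system in his 2026 survey [7]. It is adequate for every *regular* triple of classes of bounds on time, space and *amplitude* (the size of Machine's moves). Regularity [5, Definition 2.2] includes three restrictions:

1. The time bounds include all polynomials and are closed under multiplication.
2. The amplitude bounds are closed under multiplication by constants.
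3. The space bounds are closed under composition and dominated by the amplitude bounds.

The first excludes linear and quasilinear time. The second excludes non-size-increasing computation; Japaridze suggests in [6, §6] that it can be removed, but does not carry this out. The third excludes exponential space, and exponential time with unrestricted workspace.

Broad sufficient conditions for the soundness of LC alone appear in [4]. We remove all three restrictions and give a necessary and sufficient condition for an adequate theory to exist.

### Complexity classes

Write $|x|$ for the binary length, or *size*, of $x$, with $|0|=0$. Write $\|x\|$ for the size of $|x|$. Consider triples $(a,s,t)$ of nondecreasing functions satisfying
$$a(n)\ge\max(n,1),\qquad s(n)\ge|n+1|,\qquad t(n)\ge n+1 .$$
A triple $(a',s',t')$ *dominates* $(a,s,t)$ if $a\le a'$, $s=O(s')$ and $t=O(t')$. No constant factor is allowed in the amplitude.

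A nonempty set $R$ of triples is **admissible** if:

* **(R1)** Any two members are dominated by a third.
* **(R2)** Each $(a,s,t)\in R$ has a *constructor*. This is a machine that, on input $x$, writes $a(|x|)$ and $t(|x|)$ in binary on work tapes and marks off $s(|x|)$ cells. It uses space $O(s')$ and time $O(t')$ for some $(a',s',t')\in R$.
* **(R3)** For $(a,s,t),(a',s',t')\in R$, some member dominates $(a'\circ a,\ s'\circ a,\ t'\circ a)$.

A sentence is **$R$-solvable** if some machine wins it in amplitude $a$, space $O(s)$ and time $O(t)$, for some $(a,s,t)\in R$.

An **$R$-function** is a function $\mathbb N^k\to\mathbb N$ computed by a transducer with output size at most $a(n)$, space $O(s(n))$ and time $O(t(n))$, for some $(a,s,t)\in R$. Here $n$ is the largest argument size (0 if $k=0$). A *transducer* is a multitape Turing machine with read-only input $\#x_1\#\cdots\#x_k\#$ and write-only output, written most significant bit first.

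### New results

Section 4 defines a theory $\mathrm{DI}(R)$. It consists of the Peano axioms, one further axiom, LC, and one induction rule.

**Theorem 1.** *Let $R$ be admissible.*

1. *$\mathrm{DI}(R)$ is extensionally complete for $R$. Moreover, each $R$-solvable sentence itself becomes provable after adding one true sentence of ordinary arithmetic.*
2. *The following are equivalent:*
   * *(a) $\mathrm{DI}(R)$ is adequate for $R$;*
   * *(b) some theory, axiomatizable or not, is adequate for $R$;*
   * *(c) the $R$-functions are closed under composition.*

   *In that case, $\mathrm{DI}(R)$ plus true arithmetic proves exactly the $R$-solvable sentences.*
3. *These conditions hold in each of the following cases:*
   * *(S) every amplitude bound of $R$ is $O(s')$ for some space bound $s'$ of $R$;*
   * *(P) the square of every time bound of $R$ is $O(t')$ for some time bound $t'$ of $R$.*

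   *In both cases a solution can be computed from a proof and constructors for the triples it uses.*
4. *The conditions fail for the admissible class with linear amplitude, logarithmic space and linear time. No theory is adequate for that class.*

The unary bounds of a regular triple form, up to domination, an admissible class satisfying (P). So Theorem 1 covers every class covered by CLA11, including the three classes of [2]. It also covers the following classes, none of which is regular. Here $\exp_k$ is the $k$-fold exponential, $k\ge1$.

| Amplitude | Space | Time | Case |
|---|---|---|---|
| $O(n)$ | $O(n)$ | $O(n)$ | (S) |
| $O(n)$ | $O(n^j)$, $1\le j\le k$ | $O(n^k)$ | (S) |
| $\max(n,1)$, or $n+O(1)$ | $O(n)$ | $O(n)$ | (S) |
| $\max(n,1)$, or $n+O(1)$ | $O(\log n)$, or poly | poly | (P) |
| poly | $\exp_k(\mathrm{poly})$ | $\exp_k(\mathrm{poly})$ | (S) |
| poly | $\exp_k(\mathrm{poly})$ | $\exp_{k+1}(\mathrm{poly})$ | (S) |

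The extension is also strict for the resulting sets of problems. Every regular class contains $x\mapsto4^{|x|}$, which rows 3 and 4 do not. A regular class also contains $x\mapsto 2^{a(|x|)}-1$ for each of its amplitude bounds $a$. If it had the same problems as row 6, its amplitude bounds, and hence its space bounds, would be polynomially bounded. This contradicts the space hierarchy theorem.

The rule of $\mathrm{DI}(R)$ works on single digits, so it is lower-level than Japaridze's rules. The next theorem treats two non-regular classes by rules in his style, with arbitrary alternations of choice quantifiers.

As in [2], a formula is *polynomially bounded* if its choice quantifiers occur only as $\sqcap y(|y|\le\tau\to G)$ or $\sqcup y(|y|\le\tau\wedge G)$. The term $\tau$ is built by $0,{}',+,\times$ from the sizes of other variables, none of them bound by $\forall$ or $\exists$ in the formula. The formula is *linearly bounded* if these terms do not use $\times$.

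Let **EX** consist of the Peano axioms, $\sqcap x\sqcup y(y=x+1)$, LC, and the rule
$$\frac{\sqcap F(0)\qquad \sqcap\big(F(x)\wedge F(x)\to F(x+1)\big)}{\sqcap F(x)}$$
for polynomially bounded $F$. A bare $\sqcap$ closes all free variables. Thus EX is CLA5 with a second copy of the hypothesis.

Let $Z$ be the sentence $\sqcap u(u=0\sqcup u\ne0)$. Let $\mathrm{half}(x)=\lfloor x/2^{\lceil|x|/2\rceil}\rfloor$, which has size $\lfloor|x|/2\rfloor$. The axioms of **QL** are the Peano axioms, $Z$, and $\sqcap\sqcup z(z=e)$ for $e$ among
$$x+1,\quad x+y,\quad x\cdot2^{|y|},\quad\lfloor x/2^{|y|}\rfloor,\quad x\bmod2^{|y|},\quad2^{|x|\cdot\|x\|}.$$
Its rules are LC and
$$\frac{F(0)\qquad\sqcap x\sqcap u\big(u=\mathrm{half}(x)\wedge F(u)\wedge F(u)\to F(x)\big)}{\sqcap xF(x)}$$
for linearly bounded $F$ with no free variable other than $x$.

**Theorem 2.** *EX is adequate for polynomial amplitude with time and space $2^{n^{O(1)}}$. QL is adequate for amplitude, space and time $n(\log n)^{O(1)}$. With true arithmetic added, each proves exactly the sentences solvable in its class.*

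For the class of CLA6, induction can be dropped altogether.

**Corollary 3.** *The LC-closure of four sentences is adequate for elementary time: $Z$, and $\sqcap\sqcup z(z=e)$ for $e$ among $x+y$, $\ x\bmod y$, $\ 2^x$.*

As with CLA11, our extraction of solutions is effective. We do not claim that it takes polynomial time.

## 2. Background

We use the framework of [4].

**Games.** Formulas are built from arithmetical literals, including $\top$ and $\bot$, by $\wedge,\vee,\forall,\exists$ and the *choice* connectives and quantifiers $\sqcap,\sqcup$. Negation and implication are defined by De Morgan duality. A formula without choice operators is *elementary*. We keep free and bound variables distinct and eliminate definable functions inside literals.

Machine owns the occurrences of $\sqcup$, and Environment owns those of $\sqcap$. A choice occurrence is *surface* if it is in the scope of no other choice occurrence. A *development* of a formula resolves one surface occurrence: it selects a component, or substitutes a variable or constant for the quantified variable. It is an *M-development* or an *E-development* according to the owner.

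A legal move resolves a surface occurrence owned by the mover, with a binary numeral in the quantifier case. It is written as the path through $\wedge,\vee$ to the occurrence, followed by $0$, $1$, or $\#$ and the numeral. Either player may move at any time, and the first to move illegally loses.

Let $\mathrm{el}(F)$ result from replacing the surface $\sqcap$-subformulas of $F$ by $\top$ and the surface $\sqcup$-subformulas by $\bot$. Machine wins a legal run with final formula $F$ iff $\mathrm{el}(F)$ is true. Note that $\mathrm{el}(\neg F)=\neg\mathrm{el}(F)$.

Erasing the numerals from a legal position leaves its *pattern*. Each formula has finitely many patterns.

**Machines.** A playing machine has work tapes, a read-only tape showing the run so far, and a write-only buffer for its next move. Its bounds apply in plays where Environment moves legally. They are functions of the largest size $\ell$ of a number played so far by Environment.

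Amplitude bounds the sizes of Machine's numbers. Space bounds the work cells used. Time bounds the delay of each Machine move since Environment's latest move, or since the start. Counting from either player's latest move changes only a constant factor, because runs have bounded length.

**Logic.** LC derives a sentence $F$ from sentences $G_1,\dots,G_m$ when the calculus CL12 proves the sequent $G_1,\dots,G_m\Rightarrow F$. The rules of CL12 are of three kinds.

* *Choose.* The premise comes from the conclusion by an M-development of $F$ or an E-development of some $G_j$.
* *Replicate.* The premise has an extra copy of some $G_j$.
* *Wait.* The formula $\bigwedge_j\mathrm{el}(G_j)\to\mathrm{el}(F)$ must be classically valid. There is a premise for each E-development of $F$ and each M-development of a $G_j$, using a fresh variable in the quantifier case.

We use the completeness theorem for CL12 [4]: a sequent is provable if one machine wins it under every interpretation, using the $G_j$ as reusable resources. To justify an LC step it therefore suffices to describe such a strategy. In particular, LC includes classical consequence between elementary sentences.

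## 3. Reducing interaction to functions

A **program** $P$ for a formula $F$ is a finite tree of one of the four forms below. We define with it an elementary formula $W(P)$, its weakest precondition in Dijkstra's sense. Arguments and substituted terms are variables or $0$. For each total computable $f$ that is used, $\varphi_f$ is an elementary formula defining its graph in $\mathbb N$.

* **Call.** Set a fresh variable $y:=f(\vec u)$ and run a program $Q$ for $F$. Then $W(P)=\forall y(\varphi_f(\vec u,y)\to W(Q))$.
* **Test.** If $u=0$ run $Q_0$, and otherwise run $Q_1$, both programs for $F$. Then $W(P)=(u=0\to W(Q_0))\wedge(u\ne0\to W(Q_1))$.
* **Play.** Make an M-development $F'$ of $F$ and run a program $Q$ for $F'$. Then $W(P)=W(Q)$.
* **Wait.** Let $F_1,\dots,F_m$ be all E-developments of $F$, with a fresh variable $y$ in the quantifier cases. When Environment chooses $F_j$, run a program $Q_j$ for $F_j$, which may use $y$ only in those cases. Then $W(P)=\mathrm{el}(F)\wedge\forall y\bigwedge_jW(Q_j)$.

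The leaves are waits with $m=0$. A program is *correct* if $W(P)$ is true in $\mathbb N$, at the given values of any free variables. This does not depend on the choice of the $\varphi_f$. A correct program for a sentence is understood to have no free variables. An *$R$-program* calls only $R$-functions.

To execute a program, keep Environment's moves in a queue and read one at each wait. The following observation justifies the delay.

**Queue principle.** Suppose that each player keeps a private view of a game, moves legally in that view, and reads the other's moves in order after arbitrary delays. Then each move is legal in the receiver's view when it is read. Once all moves have been read, the two views are the same formula.

Indeed, a move is legal exactly when its occurrence is unresolved and all its choice ancestors have been resolved towards it. Only the sender can resolve that occurrence. Each ancestor was resolved either by the receiver or by an earlier move of the sender. The final formula does not depend on the order of the resolutions.

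**Lemma 4.** *Let $P$ be a program for a sentence $X$. Under any interpretation satisfying $W(P)$, executing $P$ wins $X$, provided that tests are answered truthfully and each call to $f$ returns a value satisfying $\varphi_f$.*

*Proof.* The precondition of the current subprogram stays true. If Environment plays legally, execution ends at a wait with an empty queue. The current formula $F$ is then the final formula of the real run, and the precondition implies $\mathrm{el}(F)$. ∎

### Logical Consequence

Below, $\models$ is classical consequence with free variables held fixed.

**Lemma 5.**

*(a) If $P$ is a program for $G$ and $G'$ is an E-development of $G$, there is a program $P'$ for $G'$ with $W(P)\models W(P')$.*

*(b) If CL12 proves $G_1,\dots,G_m\Rightarrow F$ and $P_j$ is a program for $G_j$, there is a program $P$ for $F$ with $W(P_1),\dots,W(P_m)\models W(P)$.*

*Both constructions are effective. Up to substitution, all their calls and tests are copied from the given programs.*

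*Proof.* (a) Use induction on $P$. Keep an initial call or test. Keep an initial play as well: it resolves a different surface occurrence, so it commutes with the given development. At a wait, select the branch for that development and substitute the chosen term for $y$.

(b) Replace all nonzero constants in the CL12 proof by $0$; none occurs in its last sequent. This preserves proofs and their height. So does substituting a variable or $0$ for a free variable, after renaming fresh variables. Use induction on the height.

For Choose in the succedent, prefix the corresponding play to the program given by the induction hypothesis. For Choose in the antecedent, apply (a) and then the hypothesis. For Replicate, duplicate the relevant $P_j$.

For Wait, first copy into $P$ the initial calls and tests of $P_1$, then those of $P_2$, and so on, using distinct fresh variables. By the definition of $W$, it suffices to treat each resulting branch. So assume that every $P_j$ starts with a play or a wait.

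If some $P_j$ starts by playing $G_j'$, the sequent with $G_j'$ in place of $G_j$ is a substitution instance of a premise. Apply the induction hypothesis to it, using the remainder of $P_j$.

Otherwise each $W(P_j)$ implies $\mathrm{el}(G_j)$, so together they imply $\mathrm{el}(F)$. Let $P$ wait. Obtain its branches from the premises for the E-developments of $F$, using the same programs $P_j$. The fresh variable can be chosen outside the $W(P_j)$, so it can be universally quantified. ∎

Consequently, **LC preserves the existence of correct $R$-programs**. Any free variables left in the resulting program can be set to $0$.

### Machines and programs

A *responder* for a game assigns to each legal position either a legal Machine move or "wait". A position is *reachable* if each Machine move in it was the prescribed one and each Environment move was made where "wait" was prescribed. The responder is *winning* if Machine wins every reachable position at which it waits.

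For each pattern, a responder is described by finitely many functions of the numbers in the position. These are the 0/1 indicators of the possible kinds of response, and the number played (0 if none). We call it an *$R$-responder* if these are all $R$-functions.

A winning responder unfolds into a correct program. At each pattern, call these functions, branch on the indicators, play or wait, and continue with the longer pattern. A winning $R$-responder thus gives a correct $R$-program.

From now on, $R$ is admissible. We use the fact that a binary counter which only counts up, or only counts down, takes constant amortized time per step. In particular, a transducer can find its longest argument in linear time and logarithmic space, and then run a constructor on it.

**Lemma 6.** *Every $R$-solvable sentence has a correct $R$-program.*

*Proof.* Let $M$ win the sentence in amplitude $a$, space $cs$ and time $ct$. Given a legal position $\lambda_1\dots\lambda_m$, let $n_j$ be the largest size of a number in its first $j$ moves. Define the response by simulating $M$ in stages $j=0,\dots,m$.

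Stage $j$ begins with $\lambda_1\dots\lambda_j$ on the simulated run tape. It continues the computation until $M$ moves or $ct(n_j)+2$ cycles pass.

For $j<m$, we require that $M$ moved if $\lambda_{j+1}$ belongs to Machine, and that it did not move otherwise. We then reveal $\lambda_{j+1}$ on the tape. The move that $M$ actually produced is neither stored nor compared with $\lambda_{j+1}$.

The response is $M$'s move in stage $m$, or "wait" if there is none. We abort and answer "wait" if a requirement fails, if space $cs(n_m)$ is exceeded, or if the response is illegal or contains a number of size greater than $a(n_m)$.

By induction on reachable positions, their simulations follow real plays of $M$ and never abort. If the response at such a position is "wait", the time bound shows that $M$ never moves again while Environment stays silent. The position is then a complete run of $M$, so Machine wins it. Hence the responder is winning.

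For a fixed pattern, the simulated run tape differs from an initial part of the transducer's input only in fixed separator strings. The simulation therefore has constant overhead, and (R2) supplies the clocks and cutoffs. Run it once to determine the kind of response, and a second time to output the number. Thus we have an $R$-responder. ∎

**Lemma 7.** *If the $R$-functions are closed under composition, every sentence with a correct $R$-program is $R$-solvable.*

*Proof.* Projections and the zero function are $R$-functions. Hence each program variable is an $R$-function of the numbers read from Environment before it is assigned. By (R1), these finitely many functions share an amplitude bound $a$.

The machine keeps the current instruction in its finite control. It also keeps there the pattern of the part of the run tape that ends at the last Environment move read. It stores no program variables.

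Composing with projections, each available variable is an $R$-function of *all* the numbers on that part of the tape. To test or play a variable, the machine runs the corresponding transducer directly on that part. At a wait, it scans for the next Environment move, idling at the end of the tape if there is none. It stops if that move is illegal, which a finite automaton can check. By Lemma 4, the machine wins.

Its amplitude is $a$, so all numbers on the tape have size at most $a(\ell)$. Apart from idling, it performs boundedly many scans and transducer runs. These take space $O(s'(a(\ell)))$ and time $O(t'(a(\ell)))$ for some $(a',s',t')\in R$. Idling ends only when Environment moves, so it does not count against the time bound. Now apply (R3) and (R1). ∎

### From programs to proofs

A theory *computes* $f$ if it contains $\sqcap\vec u\sqcup y\,\varphi_f(\vec u,y)$ for some elementary $\varphi_f$ defining the graph of $f$ in $\mathbb N$.

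The functions computed by a theory include zero and the projections, and they are closed under composition. For composition, querying the resources in turn gives by LC
$$\sqcap\vec x\sqcup z\,\exists\vec y\Big(\bigwedge_j\varphi_{f_j}(\vec x,y_j)\wedge\varphi_g(\vec y,z)\Big).$$

**Lemma 8.** *Suppose that a theory $T$ contains $Z$ and computes every $R$-function. Then $T$ is extensionally complete for $R$. Moreover, every $R$-solvable sentence follows by LC from $T$ and one true elementary sentence.*

*Proof.* Let $X$ be $R$-solvable. Take a correct $R$-program $P$ from Lemma 6, and form $W(P)$ using the formulas $\varphi_f$ provided by $T$.

Execute $P$, referring tests to the resource $Z$ and calls to the resources $\sqcap\vec u\sqcup y\,\varphi_f$. A missing or false answer wins the sequent for Machine. By Lemma 4, $X$ follows by LC from these resources and the true sentence $W(P)$. This proves the second claim.

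For the first claim we adapt the device of [1, §14]. Call $F$ *hopeless* if $\mathrm{el}(F)$ is false even after every literal of $F$ is replaced by $\top$. By monotonicity, a wait at a hopeless formula has a false precondition.

Replace each outermost such wait by the following program: resolve surface $\sqcup$-occurrences by $0$ until none remains, wait, and repeat. A formula with no surface $\sqcup$ is not hopeless. Also, $W$ is monotone in the preconditions of subprograms. So the modified $P$ is still correct, and it never waits at a hopeless formula.

Let $\overline X$ result from replacing every literal $L$ of $X$ by $L\vee\neg W(P)$. Since $W(P)$ is true, $\overline X$ and $X$ denote the same game. Regard $P$ as a program $\overline P$ for $\overline X$.

We claim that $W(\overline P)$ is logically valid. In a structure satisfying $W(P)$, it is equivalent to $W(P)$. In any other structure, all the modified literals hold. Then $\mathrm{el}$ is true at every wait, so $W(\overline P)$ holds again.

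By Lemma 4, $\overline X$ follows by LC from the resources alone. Thus $\overline X\in T$. ∎

**Proof of Corollary 3.** Elementary bounds give an admissible class whose functions are closed under composition. The four axioms have correct programs in this class, so soundness follows from Lemmas 5 and 7.

Every Kalmár elementary function is a composition of constants, projections, $x+y$, $x\bmod y$ and $2^x$, where $x\bmod0=x$. This is the theorem of [8], which refines results of Mazzanti and Marchenkov. The constants are generated from $0$ and $2^0$. So Lemma 8 gives completeness. ∎

## 4. Digit induction and the proof of Theorem 1

Fix parameters $\vec x$. Put $n=\max_j|x_j|$, and let $w$ be the word $\#x_1\#\cdots\#x_k\#$, with positions numbered from $0$. Let $\vec u=(p,y_1,\dots,y_r,z)$ be further variables.

A *digit step* $\sigma$ makes the following replacements simultaneously:

* $p$ by one of $p$, $\ \max(p-1,0)$, $\ \min(p+1,\mathrm{length}(w)-1)$;
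* each $y_j$ by one of $y_j$, $\ 2y_j$, $\ 2y_j+1$, $\ \lfloor y_j/2\rfloor$;
* $z$ by one of $z$, $\ 2z$, $\ 2z+1$.

There are finitely many digit steps. The *observations* are "$y_j$ is odd", "symbol $p$ of $w$ is 0", and "symbol $p$ of $w$ is 1". Let $D$ be the $\wedge$-conjunction of the formulas $A\sqcup\neg A$ over all observations $A$.

**Digit induction** is the rule
$$\frac{\forall\vec x\,F(0,\vec0)\qquad\quad\forall\vec x\,\forall i\,\forall\vec u\,\big(F(i,\vec u)\wedge D\to\bigsqcup_\sigma F(i+1,\sigma\vec u)\big)}{\sqcap\vec x\,\sqcup z\,\exists i\,\exists p\,\exists\vec y\,\big(F(i,p,\vec y,z)\wedge\mathrm{Stop}\big)}.$$
Here $F$ is any formula without choice *quantifiers* whose free variables are among $i,\vec u,\vec x$. For some $(a,s,t)\in R$ and some integer $c\ge1$, Stop is an elementary formula expressing
$$i=c\,t(n)\ \vee\ |z|=a(n)\ \vee\ \bigvee_j|y_j|=c\,s(n).$$

The rule says that an invariant which can always be maintained for one digit step can be maintained until a resource runs out. The players never see the values of variables bound by $\forall$. The premises are therefore finite games, and the cost of one step does not depend on how they were proved.

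The theory $\mathrm{DI}(R)$ has the Peano axioms and $Z$ as axioms, and LC and digit induction as rules. It is recursively axiomatized whenever $R$ is given by a decidable set of definitions.

**Proposition 9.** *Every theorem of $\mathrm{DI}(R)$ has a correct $R$-program. This remains so if true elementary sentences are added as axioms.*

*Proof.* A true elementary sentence has the program "wait". The program for $Z$ waits, tests, plays and waits. Lemma 5 handles LC. It remains to treat digit induction.

Call a program with no calls or tests a *table*. Since $F$ has no choice quantifiers, it has only finitely many tables.

In a correct program for either premise, no variable receives a value from Environment. Evaluating all calls and tests therefore gives a correct table. Removing the outer $\forall$'s gives a table for the matrix whose precondition holds at all values of the variables. Let $\theta_0$ be the table for $F$ obtained in this way from the first premise.

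Let $\theta$ be any table for $F$, and let $o$ be a truth assignment to the observations. The table for $D$ that plays $o$ has a precondition saying that $o$ is the actual assignment. We denote this precondition by $o$ too.

Apply Lemma 5(b) to the modus ponens sequent $A\wedge B\to C,\ A,\ B\Rightarrow C$. Use the table for the matrix of the second premise, the table $\theta$, and the table for $o$. The result is a table for $\bigsqcup_\sigma F(i+1,\sigma\vec u)$ whose precondition follows in $\mathbb N$ from $W(\theta)\wedge o$.

If this table selects a disjunct $\sigma$ before waiting, its remainder is a table $\theta'$ for $F$. For all values of the variables we then have
$$W(\theta)(i,\vec u)\wedge o\ \to\ W(\theta')(i+1,\sigma\vec u).\tag{1}$$
If it waits first, its precondition is false. Then $W(\theta)\wedge o$ never holds, and (1) is true for arbitrary $\sigma$ and $\theta'$. In either case we obtain a finite transition function $(\theta,o)\mapsto(\theta',\sigma)$.

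On input $\vec x$, start with $\theta_0$, $i=0$ and $\vec u=\vec0$. Apply this transition function to the actual observations until Stop holds. By (1), $W(\theta)(i,\vec u)$ holds throughout.

A transducer does this in constant amortized time per step. It keeps $\theta$ in its finite control, $p$ as its input head position, and each $y_j$ as a stack. It sends the digits of $z$ to the output, suppressing leading zeros. It detects Stop with countdown counters and markers provided by (R2).

The sizes of $z$ and the $y_j$ start at zero and change by at most one per step. So they never exceed $a(n)$ and $cs(n)$ respectively, and there are at most $ct(n)$ steps. Hence the final $z$ and the indicators of the final $\theta$ are $R$-functions of $\vec x$.

The program for the conclusion waits for $\vec x$, calls these functions, plays $z$, and follows $\theta$. At each subsequent wait, the final values of $i,p,\vec y$ witness the existential quantifiers. So the program is correct. ∎

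**Proposition 10.** *$\mathrm{DI}(R)$ computes every $R$-function.*

*Proof.* Let a transducer compute $f$ within $(a,s,t)\in R$. Represent each work tape by two stacks. Code tape symbols by bit blocks of fixed length, with the blank coded by zeros.

With constant overhead, the transducer becomes a finite controller $(q,o)\mapsto(q',\sigma)$. It starts in a state $q_0$ with $\vec u=\vec0$ and appends its output digits to $z$. After halting, it repeats the identity step. Choose $c$ so that it halts within $ct(n)$ steps and always has $|y_j|<cs(n)$.

Let $E_q(i,\vec u)$ be the standard formula saying that on input $\vec x$, after $i$ steps, the controller has state $q$ and registers $\vec u$. PA proves $E_{q_0}(0,\vec0)$. For each transition it also proves
$$E_q(i,\vec u)\wedge o\to E_{q'}(i+1,\sigma\vec u).$$

Put $F=\bigsqcup_qE_q$. Both premises of digit induction follow by LC from the universal closures of these facts. For the first, choose $q_0$. For the second, wait for Environment to choose $q$ and $o$, and then choose $\sigma$ and $q'$.

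The conclusion yields, by LC, $\sqcap\vec x\sqcup z\,\varphi(\vec x,z)$, where
$$\varphi=\exists i\,\exists p\,\exists\vec y\,\Big(\big(\textstyle\bigvee_qE_q\big)\wedge\mathrm{Stop}\Big).$$

We check that $\varphi$ defines the graph of $f$ in $\mathbb N$. Taking $i=ct(n)$ shows that $\varphi(\vec x,f(\vec x))$ holds. Conversely, suppose that Stop holds at some point of the computation. The space clause is impossible. If $i=ct(n)$, the controller has halted, so $z=f(\vec x)$. If $|z|=a(n)$, then $z$ is a prefix of the numeral of $f(\vec x)$, and that numeral has length at most $a(n)$. Again $z=f(\vec x)$. ∎

### Proof of Theorem 1

**Part 1** follows from Proposition 10 and Lemma 8.

**Part 2.** Proposition 9, Lemma 7 and Part 1 give (c)⇒(a), together with the statement about true arithmetic. The implication (a)⇒(b) is trivial.

For (b)⇒(c), let $T$ be adequate and let $f$ be an $R$-function. The sentence $\sqcap\vec x\sqcup z(z=f(\vec x))$ is $R$-solvable: wait for the arguments and run the transducer on the run tape. So some $Y\in T$ denotes the same game.

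Every choice occurrence of $Y$ is resolved in some legal run. All legal moves of this game carry a numeral and have an empty path through $\wedge,\vee$. Therefore $Y$ consists of the prefix $\sqcap\vec x\sqcup z$, possibly interspersed with quantifiers $\forall,\exists$, followed by an elementary formula.

Moving those classical quantifiers inward, in their original order, does not change the game under any interpretation. Thus $T$ contains a sentence $\sqcap\vec x\sqcup z\,\varphi$ denoting the same game, with $\varphi$ elementary. This $\varphi$ defines the graph of $f$, so $T$ computes $f$.

It follows that $T$ computes every composition $g$ of $R$-functions. By soundness, the sentence witnessing this has a solution within $R$. Simulating that solution with all arguments supplied at the start shows that $g$ is an $R$-function.

**Part 3.** Let $f_1,\dots,f_m$ be computed within $(a,s,t)$ and let $g$ be computed within $(a',s',t')$. The value $g(f_1(\vec x),\dots,f_m(\vec x))$ has size at most $a'(a(n))$.

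Under (S), store the values $f_j(\vec x)$ and run $g$. This takes space $O(s+a+s'\circ a)$ and time $O(t+t'\circ a)$.

Under (P), store only the position of $g$'s input head, and recompute each input symbol when it is needed. The position takes $O(|a+1|)=O(s'\circ a)$ bits. This takes space $O(s+s'\circ a)$ and time $O(t\cdot(t'\circ a))$.

In each case, the hypothesis, (R1) and (R3) give a dominating member of $R$. These constructions are effective, as are those of Lemma 5, Lemma 7 and Proposition 9. This proves the extraction claim.

**Part 4.** The triples $(cn+c,\ |n+1|,\ n+1)$, for $c\ge1$, form an admissible class $R$. Define $g(x,y,v)=1$ if $x=y$ and $|x|^2\le|v|$, and $g(x,y,v)=0$ otherwise.

This is an $R$-function. First check with counters that $|x|=|y|$ and $|x|^2\le|v|$. If so, compare the adjacent words $x$ and $y$ bit by bit in time $O(|x|^2+1)$.

We show that $(x,v,y)\mapsto g(x,y,v)$, a composition of $g$ with projections, is not an $R$-function. The proof is the classical crossing-sequence argument of Hennie and Cobham.

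Suppose that a transducer computes it in linear time and logarithmic space. We may assume that it gives its answer at the right end of the input. Fix $v$ of size $m^2$, and consider the $2^{m-1}$ inputs $(x,v,x)$ with $|x|=m$.

Each computation takes $O(m^2)$ steps, so its input head crosses some boundary inside $v$ only $O(1)$ times. That boundary, together with the states and work-tape configurations at those crossings, is described by $O(\log m)$ bits. For large $m$, two different numbers $x,x'$ have the same description. Splicing their computations gives the answer $1$ on $(x,v,x')$, a contradiction. ∎

## 5. Proof of Theorem 2

Both classes in Theorem 2 are admissible and satisfy (S). All axioms of EX and QL have correct programs in the respective classes.

By Lemmas 5 and 7, soundness reduces to showing that the induction rules preserve the existence of correct $R$-programs. This also covers the addition of true arithmetic. By Lemma 8, both completeness claims reduce to proving $Z$ and computing all functions of the class.

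### Networks of programs

We extend to trees the move-moderation and synchronization ideas of [1, 2].

Fix a polynomially bounded $F$ and values of size at most $n$ for its free variables. There is a number $B$, polynomial in $n$, such that each bound $\tau$ in $F$ is at most $B$ whenever all enclosing choices respect their bounds. If $F$ is linearly bounded, we can take $B=O(n+1)$. To *clip* a number $y$ is to replace it by $\min(y,2^B)$.

*Clipping all numbers in a position does not change its winner.* To see this, consider the outermost choices that violate their bounds. Every choice that is not at or below one of these has size at most $B$ and is unchanged. Each outermost violation remains a violation, because its bound is unchanged and is at most $B$. Its guard is false, which fixes the truth value of that subformula regardless of any choices inside it.

A *network* is a finite binary tree in which each vertex $v$ has an instance $F_v$ of $F$, with its own clipping threshold. A leaf runs a correct program for $F_v$. An inner vertex with children $v0,v1$ runs a correct program for $F_{v0}\wedge F_{v1}\to F_v$.

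Moves in $F_v$ pass between $v$ and its parent. They are clipped in transit and placed in the receiver's queue. The root communicates with Environment in the same way. The network is *quiet* when every vertex is at a wait with an empty queue. Since the programs are finite, it always becomes quiet.

A network with a fixed deterministic schedule defines a responder. Given a position, run the network until it is quiet. Then feed it Environment's moves one at a time, running it until it is quiet after each. If the position contains $e$ Machine moves, respond with the root's $(e+1)$st move to Environment. Answer "wait" if there is no such move, or if an illegal move arises.

**Lemma 11.** *This responder is winning for the formula at the root.*

*Proof.* In a reachable position, the Machine moves form an initial segment of the root's output, and the queue principle shows that no illegal move arises. If the responder waits there, all the root's output is already in the position.

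The two ends of each edge then hold the same formula up to clipping, so they agree on its winner. Every vertex is at a wait, so Machine wins that vertex's current formula. By induction from the leaves, Machine wins the current position of every $F_v$. For the root, this is the given position up to clipping and reordering. ∎

We apply this to the two induction rules. By Lemma 5(a), correct programs for the premises give programs for their matrices that are correct at all values of the outer variables. Call them the *basis* and *step* programs.

The responder for the conclusion first waits for Environment to choose all outer variables. It then follows a network responder. It remains to compute that responder within the required bounds.

### Soundness of EX

Let $x$ and the parameters have size at most $n$. One polynomial threshold $B$ serves for all $F(j)$ with $j\le x$.

Let $h_0$ be the responder of a single vertex running the basis program. Let $h_{j+1}$ be the responder of a three-vertex network. Its root runs the step program at $j$, and its two leaves run the program unfolded from $h_j$. By Lemma 11, each $h_j$ is winning for $F(j)$.

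Each $h_j$ depends only on the clipped position and plays numbers of size at most $B+1$. It can therefore be stored as a list of $2^{n^{O(1)}}$ entries.

An entry for $h_{j+1}$ needs boundedly many lookups in the list for $h_j$, and boundedly many exponential-time calls. The arguments of these calls have polynomial size, because the program is finite and its functions have polynomial amplitude.

Since $x<2^n$, all lists up to that of $h_x$ can be built in time $2^{n^{O(1)}}$. The responses have polynomial size. This gives the required $R$-responder.

### Soundness of QL

Put $d=\|x\|$, $x_0=x$ and $x_{j+1}=\mathrm{half}(x_j)$. With $m_j=2^{d-j}$ we have
$$|x_j|<m_j,\qquad x_d=0,\qquad2^d\le2|x|+1 .$$

Take the complete binary tree of depth $d$, with formula $F(x_j)$ at depth $j$. The leaves run the basis program. An inner vertex at depth $j$ runs the step program at $(x_j,x_{j+1})$. Its conjunct $u=\mathrm{half}(x)$ is then true and can be ignored.

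A vertex at depth $j$ receives $O(1)$ numbers of size $O(m_j)$ and executes $O(1)$ instructions in total. Its local work is therefore $O(m_jL)$, where $L=(d+2)^{O(1)}$. Its depth, current instruction, variables and queue fit in a record of fixed length $O(m_jL)$.

Store the records in preorder on one tape. The subtree of a vertex at depth $j$ then occupies an interval of length $O((d+1)m_jL)$.

Call a vertex *busy* if it has not started or has a nonempty queue. To make the network quiet, run the following procedure at the root.

> **Settle**$(v)$. While $v$ or a child of $v$ is busy, do the following. If $v$ is busy, run it until it waits with an empty queue. Otherwise, call Settle on its first busy child.

When Settle$(v)$ returns, no vertex in the subtree of $v$ is busy. This follows by induction on height. A child that is not busy has been settled before, and its proper descendants have received nothing since then.

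Each call on a vertex consumes its start or one of its $O(1)$ incoming moves. So each vertex is called $O(1)$ times, and each edge is traversed $O(1)$ times, counting inspections of children.

Parents and children are located by scanning the depth labels. Crossing an edge below a vertex at depth $j$, with any message carried on an auxiliary tape, costs $O((d+1)m_jL)$. The records can be initialized by one preorder traversal at the same cost per edge.

The total time is therefore
$$O\Big(\sum_{j=0}^d2^j(d+1)m_jL\Big)=O\big((d+1)^2\,2^dL\big),$$
plus linear time to read and clip the position. This is quasilinear, and it also bounds the space and the output size. So we have the required $R$-responder.

### Completeness of EX

EX contains CLA5, because an extra hypothesis can be ignored. We use [2, Theorem 11.2]: if PA proves that a particular machine solves a sentence within a particular polynomial space bound, then CLA5 proves that sentence. This supplies $Z$ and the routine polynomial-time operations below.

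Let $f$ have polynomial output size and be computable in exponential time. Take an exponential-time machine with one tape, with cells $0,1,\dots$, that leaves bit $j$ of $f(\vec x)$ in cell $j$ and then idles.

Let $c(i,j)$ describe cell $j$ at time $i$, including the state if the head is there. Use a fixed padding symbol for $j<0$. Put
$$C(i,p)=\big(c(i,2p-i),\ c(i,2p-i+1)\big).$$
Each cell depends only on three adjacent cells at the previous time. So there is a fixed function $\delta$ on a finite alphabet such that, for $p\ge0$,
$$C(i+1,p)=\delta\big(C(i,p-1),\,C(i,p)\big).$$
Here $C(i,-1)$ is constant, and $C(0,p)$ is computable from $p,\vec x$ in polynomial time. Define $C$ in PA by this recurrence.

With a further parameter $v$, and with $\gamma$ ranging over the finite alphabet, let
$$F(i)=\sqcap p\Big(|p|\le|v|\to\bigsqcup_\gamma C(i,p)=\gamma\Big).$$
The basis is provable in CLA5. For the step, given $p$, query the two hypotheses at $p-1$ and $p$, and apply $\delta$. If $p=0$, use the constant in place of the first query. These queries respect the bound whenever $p$ does.

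Thus EX proves $\sqcap F(i)$. Taking $v=p$, it can determine any $C(i,p)$.

In polynomial time, compute from $\vec x$ an even number $I$ bounding the running time. Let $b(j)$ be the bit read from the appropriate component of $C(I,\lfloor(I+j)/2\rfloor)$, with a blank read as 0. EX can determine $b(j)$. Now apply CLA5-induction on $j$ to
$$\sqcup z\Big(|z|\le|v|\ \wedge\ z=\sum_{e<\min(j,|v|)}b(e)2^e\Big).$$
The basis takes $z=0$. The step adds $b(j)2^j$ if $j<|v|$, and otherwise keeps $z$.

Finally, compute in polynomial time a number $v$ whose size bounds $|f(\vec x)|$, and take $j=|v|$. The resulting value is $f(\vec x)$. So EX computes $f$.

### Completeness of QL

We use locality in the manner of the Pippenger–Fischer oblivious simulation [9]. Divide-and-conquer induction was used earlier, for the parallel class NC, by Allen [10].

A *stack map* $S:\mathbb N^r\to\mathbb N^r$ replaces each $y_j$ by one of $y_j$, $2y_j$, $2y_j+1$, $\lfloor y_j/2\rfloor$. The choices depend only on the parities of $y_1,\dots,y_r$. The axioms of QL give $\sqcap\vec y\sqcup\vec v(\vec v=S(\vec y))$ by LC.

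Given $m$ and $\vec y$, put
$$y_j^*=2^m+(y_j\bmod2^m),\qquad\vec v=S^m(\vec y^{\,*}),\qquad k_j=|v_j|-1 .$$
Then PA proves
$$S^m(\vec y)_j=\lfloor y_j/2^m\rfloor\,2^{k_j}+(v_j\bmod2^{k_j}).\tag{2}$$

To prove (2), show the following by induction on $i\le m$. After $i$ steps from $\vec y^{\,*}$, register $j$ has a numeral $1\alpha$, where the word $\alpha$ has length at least $m-i$. After $i$ steps from $\vec y$, it holds $\lfloor y_j/2^m\rfloor$ followed by the same word $\alpha$. For $i<m$ these words are nonempty, so the parities agree and the next steps coincide.

Let $F(x)$ be the linearly bounded formula
$$\sqcap\vec y\,\sqcup\vec v\ \big(\vec v=S^{|x|}(\vec y)\big),$$
with each $\sqcap y_j$ guarded by $|y_j|\le|x|+1$ and each $\sqcup v_j$ guarded by $|v_j|\le2|x|+1$.

By (2), *one* use of $F(u)$ computes $S^{|u|}(\vec y)$ for *arbitrarily large* $\vec y$. The query is $\vec y^{\,*}$, whose entries have size $|u|+1$. The preparation and recombination use only the axioms, since $k_j$ is the size of $\lfloor v_j/2\rfloor$.

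The basis $F(0)$ is won by returning $\vec y$. In the step, $|x|$ is either $2|u|$ or $2|u|+1$. Use the two copies of $F(u)$ in succession. Then apply $S$ once more if shifting $x$ right twice by $|u|$ bits leaves a nonzero number. The output respects its bound, because each application of $S$ adds at most one bit to a register.

Both premises therefore follow by LC from the axioms and theorems of PA. Hence QL proves $\sqcap xF(x)$. By (2), it computes every coordinate of $(x,\vec y)\mapsto S^{|x|}(\vec y)$.

Now let $f$ be computable in quasilinear time. A stack map can simulate its transducer as follows. Initially the registers hold the arguments $x_j$, the length markers $2^{|x_j|}$, and zeros. The control state is held in the lowest bits of extra registers, onto which each step pushes the code of the next state.

The map first assembles the input tape in linearly many steps. It then simulates each tape by two stacks, with constant overhead. It appends the output digits to one register, which stays unchanged after halting.

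Start from $x_1+\dots+x_k+2$ and apply $x\mapsto2^{|x|\cdot\|x\|}$ a sufficiently large fixed number of times. The result is a number $v$ whose size exceeds the length of this simulation. Then $f(\vec x)$ is the output coordinate of $S^{|v|}$ applied to the initial registers.

This is a composition of functions computed by QL. So QL computes $f$, and Theorem 2 follows. ∎

## References

1. G. Japaridze, *Introduction to clarithmetic I*, Information and Computation 209 (2011), 1312–1354.
2. G. Japaridze, *Introduction to clarithmetic II*, arXiv:1004.3236.
3. G. Japaridze, *Introduction to clarithmetic III*, arXiv:1008.0770.
4. G. Japaridze, *On the system CL12 of computability logic*, Logical Methods in Computer Science 11(3:1) (2015).
5. G. Japaridze, *Build your own clarithmetic I: Setup and completeness*, Logical Methods in Computer Science 12(3:8) (2016).
6. G. Japaridze, *Build your own clarithmetic II: Soundness*, Logical Methods in Computer Science 12(3:12) (2016).
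7. G. Japaridze, *Do not throw out the baby: Clarithmetics as alternatives to weak arithmetics*, arXiv:2603.26040 (2026).
8. M. Prunescu, L. Sauras-Altuzarra and J. M. Shunia, *A minimal substitution basis for the Kalmár elementary functions*, preprint (2025).
9. N. Pippenger and M. J. Fischer, *Relations among complexity measures*, Journal of the ACM 26 (1979), 361–381.
10. B. Allen, *Arithmetizing uniform NC*, Annals of Pure and Applied Logic 53 (1991), 1–50.
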